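\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cf}{\chi_{CF}}

\title{Conflict-Free Coloring of Graphs\\ Without Odd Clique Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of some of the vertices of a graph $G$ is \emph{conflict-free} if every closed neighborhood contains some color exactly once; $\cf(G)$ is the least number of colors in such a coloring. Abel et al.\ proved that $\cf(G)\le k$ if $G$ has no $K_{k+1}$ minor, and this bound is tight.

We obtain asymptotically the same bound from a much weaker hypothesis. If $G$ contains no subdivision of $K_{k+1}$ in which all paths have odd length, then $\cf(G)\le k+O(\log^2k)$. Thus the conflict-free variants of Haj\'os' Conjecture and of the Odd Hadwiger Conjecture hold asymptotically, although both fail even asymptotically for proper colorings. If the excluded subdivision has $m$ parallel paths between any two branch vertices, the bound becomes $k+O(\log^2(2km))$. For large $m\ge k^4$, we show that the additive term has the right order.

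For minors, we strengthen the exact criterion of Abel et al.\ by enlarging both of its excluded graphs, and we settle their question of whether one of the two can be dropped.
\end{abstract}

\section{Introduction}

Several classical conjectures assert that a graph is properly $k$-colorable unless it contains $K_{k+1}$ in some form: as a minor (Hadwiger), as an odd minor (Gerards and Seymour), or as a subdivision (Haj\'os). Counterexamples to all three have now been given \cite{openai,kssw,ef}. It is therefore natural to look for weaker kinds of coloring for which the predicted number of colors is right.

One candidate comes from frequency assignment, where a receiver only needs one frequency that reaches it without interference. A \emph{conflict-free $k$-coloring} of a graph $G$ gives colors from $\{1,\dots,k\}$ to a subset of the vertices so that, for each vertex $v$, some color occurs exactly once in the closed neighborhood $N[v]$. The least such $k$ is denoted by $\cf(G)$.

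The main theorem of Abel, Alvarez, Demaine, Fekete, Gour, Hesterberg, Keldenich and Scheffer \cite{abel} states that $\cf(G)\le k$ if $G$ has neither $K_{k+2}$ nor $K_{k+3}^{-3}$ as a minor, where $K_{k+3}^{-3}$ is $K_{k+3}$ without the edges of a triangle. In particular, $K_{k+1}$-minor-free graphs satisfy $\cf(G)\le k$. This bound is attained for every $k$, so any improvement has to weaken the hypothesis.

Their proof contracts connected dominating sets, which controls neither the degrees of branch vertices nor the parities of paths. Do about $k$ colors still suffice if only subdivisions are excluded, or only odd minors? We answer both questions with one theorem. Call a subdivision \emph{odd} (elsewhere: totally odd) if every edge is replaced by a path of odd length, where length one is allowed.

\subsection{Our Contribution}
Items 1--3 concern subdivisions and items 4--5 concern minors. We write $K_{k+1}^{(m)}$ for the multigraph with $k+1$ vertices and $m$ parallel edges between any two of them, and $\vee$ for the complete join.

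\begin{enumerate}
\item Every graph without an odd subdivision of $K_{k+1}$ satisfies
\[\cf(G)\le k+O(\log^2k).\]
This covers all graphs without a $K_{k+1}$ subdivision and all graphs without an odd $K_{k+1}$ minor (Corollary~\ref{cor:main}). The leading term is optimal. We do not know whether the additive term can be removed.
\item More generally, excluding odd subdivisions of $K_{k+1}^{(m)}$ gives $\cf(G)\le k+O(\log^2(2km))$ (Theorem~\ref{thm:main}).
\item For large $m\ge k^4$, the worst case in item 2 is $k+\Theta(\log^2m)$ (Theorem~\ref{thm:lower}).
\item The exact bound $\cf(G)\le k$ holds if $G$ has neither $K_{k-1}\vee C_4$ nor $K_{k-1}\vee\Phi$ as a minor, where $\Phi$ is $K_{1,3}$ with one edge subdivided once (Theorem~\ref{thm:exact}). This strictly extends the criterion of \cite{abel}.
\item For no $k$ does excluding $K_{k+3}^{-3}$ alone guarantee $\cf(G)\le k$ (Theorem~\ref{thm:example}). This was left open in \cite{abel} for $k\ge2$.
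\end{enumerate}

\subsection{Related Work}
Conflict-free coloring goes back to Even et al.~\cite{even}. For closed neighborhoods in $n$-vertex graphs, Pach and Tardos~\cite{pt} prove an upper bound of $O(\log^2n)$, and Glebov, Szab\'o and Tardos~\cite{gst} show that it is tight. Bhyravarapu, Kalyanasundaram and Mathew~\cite{bkm} obtain $O(\log^2\Delta)$ for maximum degree $\Delta$. Two planar questions from \cite{abel} were settled recently. Hlin\v{e}n\'y and M\'alik~\cite{hm} show that four colors suffice for open neighborhoods, and Sedlar and \v{S}krekovski~\cite{ss} show that four are needed for closed neighborhoods if every vertex must be colored. Jim\'enez et al.~\cite{jls} apply the method of \cite{abel} to proper conflict-free coloring.

For graphs without a $K_{k+1}$ subdivision, the largest chromatic number is $\Theta(k^2/\log k)$, by Erd\H{o}s and Fajtlowicz~\cite{ef} and Liu and Luo~\cite{ll}. Edwards et al.~\cite{ekkos} split such graphs into $k$ parts of maximum degree $k^{O(1)}$, which together with \cite{bkm} yields $\cf(G)=O(k\log^2k)$. We know of no earlier linear bound on $\cf$ for this class. For clustered coloring, Liu and Wood~\cite{lw} prove a linear bound.

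For graphs without an odd $K_{k+1}$ minor, the chromatic number is $O(k)$ by results of Norin and Steiner~\cite{ns} and Steiner~\cite{steiner}; using \cite{thirty}, one gets $60k$. K\"uhn et al.~\cite{kssw} show that it can be $(3/2-o(1))k$. Hence item 1 cannot follow from bounds on proper colorings for either class. For excluded odd subdivisions, Kawarabayashi~\cite{kaw} gives a structure theorem and a proper coloring with $O(k^2)$ colors.

Our proof needs a structure theorem of this kind with polynomial bounds, which we derive from the work of Gorsky, Seweryn and Wiederrecht~\cite{gsw}. The derivation adapts arguments of Grohe and Marx~\cite{gm} and Erde and Wei{\ss}auer~\cite{ew}, the exchange argument for lean tree decompositions~\cite{bd}, and the rerouting of odd paths used by Geelen et al.~\cite{ggrsv} and Kang and Oum~\cite{ko}. Hitting connected subgraphs with few bags, so that every remaining component attaches to two of them, is familiar from product structure theory~\cite{campbell}. We carry out such a process with bags of unbounded size and with parity constraints, charging only one color to each vertex that remains on the boundary for a long time.

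\section{Preliminaries}

Apart from $K_{k+1}^{(m)}$, all graphs are finite and simple. All implied constants are absolute. We identify components with their vertex sets, and $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$. A \emph{clique model} is a family of disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}. It is \emph{rooted at $Z$} if it has $|Z|$ branch sets, each containing one vertex of $Z$.

\begin{definition}[Cost]
A conflict-free coloring is \emph{independent} if no two adjacent vertices receive the same color. The \emph{cost} $\mu(Y)$ of a set $Y\subseteq V(G)$ is the least $q$ such that every induced subgraph of $G[Y]$ has an independent conflict-free $q$-coloring.
\end{definition}

The cost is monotone in $Y$ and at most the chromatic number of $G[Y]$. Using disjoint palettes gives $\mu(Y\cup Y')\le\mu(Y)+\mu(Y')$. A union of disjoint, pairwise nonadjacent sets costs as much as the most expensive of them.

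In a tree decomposition with tree $T$, the bag of a node $x$ is $V_x$, and $V_M=\bigcup_{x\in M}V_x$ for $M\subseteq V(T)$. The \emph{adhesion sets} are the sets $V_x\cap V_y$ with $xy\in E(T)$, and the \emph{adhesion} is their maximum size. The \emph{torso} of $x$ is obtained from $G[V_x]$ by turning the adhesion sets at $x$ into cliques. The \emph{trace} of a connected vertex set is the subtree of nodes whose bags meet it.

Given a tree decomposition of each torso, we can \emph{refine} the original decomposition: each old adhesion set is a clique in two torsos, so it lies in a new bag on either side, and we join these two nodes. The result is a tree decomposition of $G$. Its adhesion sets are those of the decompositions involved, and its torsos are subgraphs of the torsos of the substituted decompositions.

We need three standard facts about trees.

\begin{lemma}\label{lem:trees}
Let $T$ be a tree and $\ell\ge1$.
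\begin{enumerate}
\item[(a)] A family of subtrees has $\ell$ pairwise disjoint members, or some set of fewer than $\ell$ nodes meets all members.
\item[(b)] Given $\ell$ families, each consisting of $\ell$ pairwise disjoint subtrees, one can select one member per family so that the selected subtrees are pairwise disjoint.
\item[(c)] Every set $M_0$ of nodes is contained in a set $M$ with $|M|\le2|M_0|$ such that each component of $T-M$ has at most two neighbors in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $T$. Among all subtrees under consideration, select one whose top node $x$ is deepest. Every other subtree that meets it contains $x$. Discard all subtrees containing $x$; induction gives (a). In (b), also discard the family of the selected subtree. Each other family loses at most one member, so induction applies again. For (c), add the nodes of degree at least three in the smallest subtree containing $M_0$.
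\end{proof}

We use the following known results.

\begin{theorem}[Robertson and Seymour \cite{rs}; see also \cite{ew}]\label{thm:rs}
Let $Z\subseteq V(G)$, and consider a clique model with at least $2|Z|$ branch sets. Suppose that there is no separation $(A,B)$ of order less than $|Z|$ with $Z\subseteq A$ and some branch set disjoint from $A$. Then $G$ has a clique model rooted at $Z$.
\end{theorem}

\begin{theorem}[Geelen et al.~\cite{ggrsv}]\label{thm:oddpaths}
For $F\subseteq V(G)$ and $p\ge1$, there are $p$ disjoint paths of odd length with both ends in $F$, or some set of at most $2p-2$ vertices meets all such paths.
\end{theorem}

\begin{theorem}[Alon \cite{alon}]\label{thm:alon}
If $H$ has $n$ vertices and no two of its vertices of degree at least three are adjacent, then every $2$-coloring of the edges of $K_{12n}$ contains a monochromatic copy of $H$.
\end{theorem}

A graph $H$ is \emph{$g$-near embeddable} if, after deleting at most $g$ \emph{apex} vertices, it is a union $H_0\cup H_1\cup\dots\cup H_d$ with $d\le g$ as follows. The graph $H_0$ is embedded in a surface of Euler genus at most $g$. The \emph{vortices} $H_1,\dots,H_d$ are pairwise disjoint. For each $i\ge1$, the common vertices $v_1,v_2,\dots$ of $H_i$ and $H_0$ lie in this order on the boundary of a disk, whose interior avoids $H_0$ and the other disks. Moreover, $H_i$ has a path decomposition with one bag for each $v_j$, where the $j$th bag contains $v_j$ and has size at most $g$.

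\begin{theorem}[Gorsky, Seweryn and Wiederrecht \cite{gsw}]\label{thm:gsw}
For $h\ge5$, every $K_h$-minor-free graph can be obtained by clique-sums from $g$-near embeddable graphs, where $g=h^{O(1)}$.
\end{theorem}

\section{Odd Subdivisions: Decomposition into Bags of Small Cost}\label{sec:decomp}

This section provides the decomposition on which our coloring is built. Section~\ref{sec:cost} gives two basic cost bounds, Section~\ref{sec:onebag} constructs a single bag, and Section~\ref{sec:assemble} assembles the bags.

\begin{theorem}\label{thm:decomp}
Let $t\ge3$, and let $G$ have no odd subdivision of $K_t$. There are an integer $a=t^{O(1)}$, a tree decomposition of $G$, and a family $\mathcal L$ of pairwise disjoint vertex sets, possibly including the empty set, such that:
\begin{enumerate}
\item[(1)] every bag has the form $V_x=A_x\cup L_x$ with $|A_x|\le a$ and $L_x\in\mathcal L$;
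\item[(2)] for every $n\ge1$, the union of any $n$ bags has cost $O(\log^2(nt))$.
\end{enumerate}
\end{theorem}

Different nodes may have the same set $L_x$.

\subsection{Sets of Small Cost}\label{sec:cost}

The first part of the next lemma is the bound of \cite{bkm}. We give a proof because we need the coloring to be independent.

\begin{lemma}\label{lem:cost}
Let $\Delta,g\ge2$. If $G[Y]$ has maximum degree at most $\Delta$, and in particular if $|Y|\le\Delta$, then $\mu(Y)=O(\log^2\Delta)$. If $G[Y]$ has Euler genus at most $g$, then $\mu(Y)=O(\log^2g)$.
\end{lemma}
\begin{proof}
Both hypotheses pass to induced subgraphs, so it is enough to color $G[Y]$. For $i=1,\dots,r$, let $I_i$ be a maximal independent set in $G[Y]-(I_1\cup\dots\cup I_{i-1})$. Independently for each vertex of $I_i$, assign color $(i,j)$ with probability $2^{-j}$ for $1\le j\le\lfloor\log_2\Delta\rfloor+1$, and color $(i,0)$ otherwise. All other vertices stay uncolored. The color of a colored vertex is unique in its closed neighborhood.

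Let $v$ be uncolored and fix $i$. Then $v$ has $d$ neighbors in $I_i$ for some $1\le d\le\Delta$. If $2^{j-1}\le d<2^j$, then exactly one of them has color $(i,j)$ with probability
\[d\,2^{-j}(1-2^{-j})^{d-1}\ge\frac1{2e}.\]
So $v$ sees no unique color with probability at most $(1-\frac1{2e})^r$. This event is mutually independent of all but at most $\Delta^2$ of the other such events. By the Lov\'asz Local Lemma, all of them can be avoided for some $r=O(\log\Delta)$.

For the second statement, repeatedly delete vertices of degree at most six. The deleted vertices induce a properly $7$-colorable graph. If $n>0$ vertices remain, Euler's formula gives $7n/2\le3(n+g-2)$, so $n\le6g$. Apply the first statement to them.
\end{proof}

\subsection{Constructing One Bag}\label{sec:onebag}

Set
\[p=\binom t2,\qquad n_0=4p+t,\qquad r=12n_0^2,\qquad s=2r^2.\]
In this subsection, $G$ has no odd subdivision of $K_t$, and $S$ is a set of $s+1$ vertices. Call $U\subseteq V(G)$ \emph{admissible} if $S\subseteq U$ and $|N(D)|\le s$ for every component $D$ of $G-U$. Let $G\langle U\rangle$ be obtained from $G[U]$ by turning all these sets $N(D)$ into cliques.

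\begin{lemma}\label{lem:dichotomy}
There is an admissible set $U$ such that $G\langle U\rangle$ has no $K_{3s+3}$ minor, or $G$ has a clique model rooted at $S$.
\end{lemma}
\begin{proof}
Call an admissible set $U$ \emph{realizable} if $G$ has disjoint connected sets $Q_u\ni u$, for $u\in U$, such that $Q_u$ and $Q_v$ are adjacent for every edge $uv$ of $G\langle U\rangle$. The set $V(G)$ is realizable. Choose a smallest realizable set $U$, and suppose that $H=G\langle U\rangle$ has a clique model with $3s+3$ branch sets.

Consider the separations $(A,B)$ of $H$ with $S\subseteq A$ and some branch set disjoint from $A$. If none has order at most $s$, Theorem~\ref{thm:rs} gives a clique model in $H$ rooted at $S$. Replacing each $u$ by $Q_u$ gives one in $G$, and we are done.

Otherwise, choose such a separation of minimum order and let $Z=A\cap B$. At least $2|Z|$ branch sets avoid $Z$, and they all lie in $B\setminus A$. If $(A',B')$ is a separation of $H[B]$ with $Z\subseteq A'$ and one of these branch sets disjoint from $A'$, then $(A\cup A',B')$ is one of the separations considered above and has the same order. This order is therefore at least $|Z|$. By Theorem~\ref{thm:rs}, $H[B]$ has a clique model $(R_z)_{z\in Z}$ rooted at $Z$, with $z\in R_z$.

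Let $D$ be a component of $G-A$. If $D$ avoids $B\setminus A$, it is a component of $G-U$. Otherwise $N(D)\subseteq Z$, because a path from $A\setminus B$ to $B\setminus A$ with interior outside $U$ would give an edge of $H$ between these sets. So $A$ is admissible, and every edge of $G\langle A\rangle$ belongs to $H$ or has both ends in $Z$. The sets $Q_u$ for $u\in A\setminus Z$ and $\bigcup_{u\in R_z}Q_u$ for $z\in Z$ show that $A$ is realizable. Since $|A|<|U|$, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cheapbag}
If $G$ has a clique model rooted at $S$, then a smallest admissible set $U$ has cost $O(\log^2t)$.
\end{lemma}
\begin{proof}
Fix such a model $\mathcal Q$. Let $R$ be the set of vertices of $U$ with more than $s$ neighbors in $U$. By Lemma~\ref{lem:cost}, it suffices to bound $\mu(R)$, and we may assume $|R|\ge r$.

\medskip\noindent\emph{Step 1: Every set $W$ of $s+1$ vertices of $U$ is joined to $S$ by $s+1$ disjoint paths.}
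Otherwise, Menger's theorem gives a separation $(A,B)$ with $W\subseteq A$, $S\subseteq B$ and $Z=A\cap B$ of size at most $s$, together with $|Z|$ disjoint paths from $W$ to $Z$ in $G[A]$. The set $U'=(U\setminus A)\cup Z$ contains $S$ and is smaller than $U$. We show that it is admissible, which is a contradiction.

Let $D'$ be a component of $G-U'$. If $D'\subseteq A\setminus B$, then $N(D')\subseteq Z$. Otherwise $D'\subseteq B\setminus A$, so $D'$ lies in a component $D$ of $G-U$, and
\[N(D')\subseteq(N(D)\setminus A)\cup\bigl(Z\cap(D\cup N(D))\bigr).\]
Each of our paths starts outside $D$. If it ends in $D\cup N(D)$, it therefore contains a vertex of $N(D)\cap A$. Hence $|Z\cap(D\cup N(D))|\le|N(D)\cap A|$, and $|N(D')|\le|N(D)|\le s$.

\medskip\noindent\emph{Step 2: If $|Z|\le s/2$, one component of $G-Z$ contains $R\setminus Z$ and all branch sets of $\mathcal Q$ that avoid $Z$.}
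Apply Step 1 to $s+1$ neighbors in $U$ of a vertex $v\in R\setminus Z$. At most $s/2$ of the paths meet $Z$, and at most $s/2$ of them end in a branch set that meets $Z$. So $v$ is connected in $G-Z$ to a branch set avoiding $Z$. These branch sets are pairwise adjacent.

\medskip\noindent\emph{Step 3: There is a subdivision of $K_r$ with all branch vertices in $R$.}
Choose $R_0\subseteq R$ of size $r$. Obtain $G'$ by replacing each $v\in R_0$ with $r-1$ copies, each adjacent to $N(v)\setminus R_0$. Let $Z$ be the set of all copies. At least $s+1-r\ge2|Z|$ branch sets of $\mathcal Q$ avoid $R_0$, and they form a clique model in $G'$.

Suppose that $G'$ has a separation $(A,B)$ of order less than $|Z|$ with $Z\subseteq A$ and one of these branch sets $Q$ disjoint from $A$. Some copy $v'$ of some $v\in R_0$ lies in $A\setminus B$. The set $((A\cap B)\setminus Z)\cup(R_0\setminus\{v\})$ has size at most $r^2=s/2$ and avoids $v$ and $Q$. By Step 2, some path from $v$ to $Q$ in $G$ avoids this set. Starting the path at $v'$ instead gives a path in $G'$ from $A\setminus B$ to $B\setminus A$ that avoids $A\cap B$, which is impossible.

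Theorem~\ref{thm:rs} now gives a clique model in $G'$ rooted at $Z$. For each pair $u,v\in R_0$, reserve one copy of $u$ and one copy of $v$, and join them by a path within their two branch sets. Identifying the copies of each vertex yields the subdivision.

\medskip
Color each edge of $K_r$ by the parity of its path. By Theorem~\ref{thm:alon}, there is a monochromatic copy of $K_{n_0}$ with every edge subdivided once. Thus $G$ contains a subdivision $H$ of $K_{n_0}$ with a set $F\subseteq R$ of branch vertices, in which the path $Q_{uv}$ between any $u,v\in F$ has even length. An \emph{$F$-path} is a path with two distinct ends in $F$ and no inner vertex in $F$.

\medskip\noindent\emph{Step 4: There are no $p$ disjoint odd $F$-paths.}
Suppose there are, and choose such paths $P_1,\dots,P_p$ with as few edges outside $H$ as possible. Let $F_1$ be the set of their $2p$ ends and let $F_0=F\setminus F_1$.

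Let $u\in F_0$ and $x\in F_1$. Follow $Q_{ux}$ from $u$ to the first vertex $w$ that lies on some $P_j$. Suppose $w\ne x$. Then $w\notin F$, so $w$ splits $P_j$ into two nontrivial subpaths of different parities. Replacing a suitable one of them, say $P'$, with the segment of $Q_{ux}$ from $u$ to $w$ gives an odd $F$-path that is disjoint from the other $P_i$. By minimality, $P'\subseteq H$. As $P'$ has no inner vertex in $F$ and avoids $u$, it is the segment of $Q_{ux}$ from $w$ to $x$. In particular, $Q_{ux}$ contains the unique edge of $P_1\cup\dots\cup P_p$ at $x$.

For fixed $x$, this happens for at most one $u$. Since $|F_0|=2p+t$, there are $t$ vertices $u\in F_0$ such that, for all $x\in F_1$, the path $Q_{ux}$ meets $P_1\cup\dots\cup P_p$ only in $x$. Assign to each pair $u,v$ of these vertices its own path $P_i$, with ends $x$ and $y$, and join $u$ to $v$ by $Q_{ux}\cup P_i\cup Q_{yv}$. This is an odd subdivision of $K_t$, a contradiction.

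\medskip\noindent\emph{Step 5: $G[R]$ is almost bipartite.}
Every odd path with both ends in $F$ contains an odd $F$-path. By Step 4 and Theorem~\ref{thm:oddpaths}, some set $Z$ of at most $2p-2$ vertices meets all odd paths with both ends in $F$. Suppose that $G[R\setminus Z]$ contains an odd cycle $O$. Both $V(O)$ and $F\setminus Z$ are subsets of $R$ of size at least two, and $|Z|+1\le s/2$. By Step 2, no single vertex separates these sets in $G-Z$. So $G-Z$ contains two disjoint, possibly trivial, paths from $F\setminus Z$ to $O$, each meeting $O$ only in its last vertex. With one of the two arcs of $O$, they form an odd path with both ends in $F$, a contradiction. Hence $\mu(R)\le2+\mu(Z)=O(\log^2t)$.
\end{proof}

\subsection{Assembling the Decomposition}\label{sec:assemble}

A vortex may have large cost, so we split the vortices into small bags and keep only the rest of the embedded part together. The treewidth estimate needed for this is a standard argument.

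\begin{lemma}\label{lem:minorfree}
For $h\ge5$ there is $b=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition of adhesion at most $b$ with the following property. Each torso $H$ has a vertex set $E$ such that $H[E]$ has Euler genus at most $b$ and $H-E$ has treewidth at most $b$.
\end{lemma}
\begin{proof}
First let $H$ be $g$-near embeddable. Let $\Omega$ be the set of vertices of $H_0$ that belong to vortices, and let $E=V(H_0)\setminus\Omega$. Then $H[E]\subseteq H_0$. Obtain $H'$ from $H_0[\Omega]$ by adding the edges $v_jv_{j+1}$ along each disk and one new vertex adjacent to all of $\Omega$. This graph has Euler genus at most $3g$: place a vertex in each disk, connect these vertices through fewer than $g$ handles, and contract them. A graph of Euler genus $\gamma$ and radius $\rho$ has treewidth $O((\gamma+1)\rho)$ \cite{dmw}, so $H'$ has a tree decomposition of width $O(g)$.

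In every bag, delete the new vertex, replace each $v_j$ by the $j$th bag of its vortex, and add all apex vertices. A vortex vertex occurs in consecutive vortex bags, and the corresponding vertices $v_j$ form a path in $H'$. So we obtain a tree decomposition of $H-E$ of width $O(g^2)$. It also follows that every clique of $H$ has size $O(g^2)$.

The clique-sums in Theorem~\ref{thm:gsw} define a tree decomposition whose torsos are subgraphs of such graphs $H$ and whose adhesion sets are cliques in them. The required properties pass to subgraphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We first show that, for every set $S_0$ of at most $s$ vertices, $G$ has a rooted tree decomposition of adhesion at most $s$, with $S_0$ in the root bag, in which every node has a bag of cost $O(\log^2t)$ or a $K_{4s+3}$-minor-free torso. Here $S_0$ counts as an adhesion set at the root.

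We use induction on $|V(G)\setminus S_0|$. If $|V(G)|\le s$, a single bag suffices. Otherwise, extend $S_0$ to a set $S$ of size $s+1$. Lemmas~\ref{lem:dichotomy} and~\ref{lem:cheapbag} give an admissible set $U$ that has cost $O(\log^2t)$ or for which $G\langle U\rangle$ is $K_{3s+3}$-minor-free. In the second case, making $S_0$ a clique leaves a $K_{4s+3}$-minor-free graph. Take $U$ as the root bag. Each component $D$ of $G-U$ satisfies $|D|<|V(G)\setminus S_0|$, so we can apply induction to $G[D\cup N(D)]$ and the set $N(D)$. Attach the resulting roots to $U$.

Now take $S_0=\emptyset$ and refine the minor-free torsos by Lemma~\ref{lem:minorfree}. By Lemma~\ref{lem:cost}, we obtain $b=t^{O(1)}$ and a decomposition with tree $T'$ and adhesion at most $b$ in which the bag of every node $y$ contains a set $E_y$ of cost $O(\log^2t)$, such that the torso minus $E_y$ has treewidth at most $b$. If the whole bag has cost $O(\log^2t)$, we take it as $E_y$.

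Root $T'$. Let $P_y$ be the adhesion set between $y$ and its parent, with $P_y=\emptyset$ at the root, and let $\mathcal L$ consist of the sets $L'_y=E_y\setminus P_y$. For a vertex of $L'_y$, the highest node whose bag contains it is $y$. Hence these sets are pairwise disjoint. Refine once more: decompose each torso minus $E_y$ with width at most $b$, and add $E_y$ to all of these bags. Every bag arising from $y$ consists of $L'_y$ and at most $a=2b+1$ further vertices. This proves (1).

For (2), suppose that $u\in L'_y$ and $v\in L'_z$ are adjacent, where $y\ne z$. They share a bag in $T'$, so one of the two nodes, say $y$, is an ancestor of the other, and then $u\in P_z$. Now take $n$ bags, arising from nodes $y_1,\dots,y_n$. Delete from their union the sets $P_{y_i}$ and the at most $a$ further vertices of each bag. At most $n(a+b)$ vertices are deleted, and the rest is a union of disjoint, pairwise nonadjacent subsets of the sets $E_{y_i}$. By Lemma~\ref{lem:cost}, the total cost is $O(\log^2(nt))$.
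\end{proof}

\section{Odd Subdivisions: Conflict-Free Coloring}

We now prove the main result. Section~\ref{sec:neighbors} shows how to limit the number of neighbors of a component, Section~\ref{sec:coloring} constructs the coloring, and Section~\ref{sec:lower} gives the lower bound.

\begin{theorem}\label{thm:main}
Let $k,m\ge1$. If $G$ contains no odd subdivision of $K_{k+1}^{(m)}$, then
\[\cf(G)\le k+O(\log^2(2km)).\]
\end{theorem}

\subsection{Limiting the Number of Neighbors}\label{sec:neighbors}

A connected set can have many neighbors without joining any two of them by an odd path. The following lemma says that we can then cut off most of these neighbors by removing an almost bipartite set. A path runs \emph{through $C$} if its interior is nonempty and contained in $C$.

\begin{lemma}\label{lem:clusters}
Let $C$ be a connected vertex set, and let $X$ be disjoint from $C$. Suppose that no $k+1$ vertices of $X$ are pairwise joined by odd paths through $C$, where the paths need not be disjoint. Then there is a set $W\subseteq C$ such that
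\begin{enumerate}
\item[(a)] each component of $G[C\setminus W]$ has at most $k$ neighbors in $X\cup W$, and
\item[(b)] $G[W]$ becomes bipartite after deleting at most $\binom k2$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge of $G[C]$ \emph{plain} if its block in $G[C]$ is bipartite; this includes all bridges. The \emph{clusters} are the components of the spanning subgraph of $G[C]$ formed by the plain edges. Every cycle lies in one block. Hence a cycle with a plain edge has only plain edges, has even length, and lies in one cluster.

It follows that each cluster induces a bipartite graph. It also follows that a connected subset of $C$ disjoint from a cluster $K$ has at most one neighbor in $K$, since two neighbors would lie on a cycle that uses a plain edge of $K$ and leaves $K$. In particular, there is at most one edge between any two clusters.

Two vertices in different clusters are joined in $G[C]$ by paths of both parities. Indeed, a path between them has a nontrivial segment in a nonbipartite block. In a $2$-connected nonbipartite graph, any two vertices are joined by paths of both parities, so we can change the parity of this segment.

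Let $X^*$ be the set of vertices of $X$ with neighbors in at least two clusters. Let $W_1,\dots,W_j$ be the clusters that have a neighbor in $X\setminus X^*$, and choose such a neighbor $x_i$ of each $W_i$. The vertices $x_i$ are distinct. Any two vertices of $X^*\cup\{x_1,\dots,x_j\}$ have neighbors in different clusters, so they are joined by an odd path through $C$. Therefore $|X^*|+j\le k$.

Let $W=W_1\cup\dots\cup W_j$. A component of $G[C\setminus W]$ has no neighbor in $X\setminus X^*$ and at most one in each $W_i$, which proves (a). For (b), delete one end of each edge between different sets $W_i$.
\end{proof}

\subsection{Sufficient Number of Colors}\label{sec:coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=m\binom{k+1}2$ and $t=k+1+2\ell$. Replacing every edge of $K_{k+1}^{(m)}$ by a path of length three gives a subgraph of $K_t$, so $G$ has no odd subdivision of $K_t$. Apply Theorem~\ref{thm:decomp}, and let $T$ be the tree of the decomposition. Put $n=2(\ell(k+2a)^2+3)$. By Theorem~\ref{thm:decomp}(2) and Lemma~\ref{lem:cost}, there is an integer $q=O(\log^2(2km))$ such that
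\begin{equation}\label{eq:q}
\mu(Y)+\mu(W)\le q
\end{equation}
whenever $Y$ is contained in a union of at most $n$ bags and $W$ satisfies Lemma~\ref{lem:clusters}(b). We color $G$ with $k+6q$ colors.

\medskip\noindent\emph{Pieces and labels.}
We partition $V(G)$ into \emph{pieces}, one at a time, and give the subgraph induced by each piece an independent conflict-free coloring. Every vertex $v$ of a piece $P$ receives a \emph{label}, which is a color that occurs exactly once in $N[v]\cap P$. If $v$ is colored, its label is its own color; this is possible because the coloring is independent.

We ensure that adjacent vertices in different pieces have different labels. Then no neighbor of $v$ outside its piece is colored with the label of $v$. So the colorings of the pieces combine to a conflict-free coloring of $G$.

\medskip\noindent\emph{The invariant.}
For every component $C$ of the graph induced by the vertices not yet in a piece, we maintain a set $X\subseteq N(C)$ and a set $I$ of at most two nodes of $T$ such that:
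\begin{enumerate}
\item[(I1)] $C\cap V_I=\emptyset$ and $N(C)\setminus X\subseteq\bigcup_{x\in I}L_x$;
\item[(I2)] $|X|\le k+2a$, and at most $k+3q$ different labels occur on $X$;
\item[(I3)] for each $L\in\mathcal L$, at most $q$ different labels occur on $(N(C)\setminus X)\cap L$.
\end{enumerate}
Initially, $X=I=\emptyset$ for all components. The invariant implies that at most $2q$ labels occur on $N(C)\setminus X$, and at most $k+5q$ occur on $N(C)$.

\medskip\noindent\emph{Choosing the next piece.}
Fix a component $C$ with its sets $X$ and $I$. For distinct $u,v\in X$, let $\mathcal F_{uv}$ be the family of traces of the interiors of odd $u$--$v$ paths through $C$. Call the pair \emph{rich} if $\mathcal F_{uv}$ has $\ell$ pairwise disjoint members.

No $k+1$ vertices of $X$ are pairwise rich. Otherwise, apply Lemma~\ref{lem:trees}(b), using $\ell$ disjoint members of $\mathcal F_{uv}$ as a family $m$ times for each of their pairs. Sets with disjoint traces are disjoint, so the selected paths form an odd subdivision of $K_{k+1}^{(m)}$.

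For each pair that is not rich, Lemma~\ref{lem:trees}(a) gives fewer than $\ell$ nodes meeting all members of $\mathcal F_{uv}$. Let $M_0$ consist of all these nodes, the nodes of $I$, and one node whose bag meets $C$. Extend $M_0$ to a set $M$ as in Lemma~\ref{lem:trees}(c). Then $|M|\le n$, and $Y=C\cap V_M$ is nonempty.

Let $D$ be a component of $G[C\setminus Y]$. Its trace avoids $M$, so any two vertices of $X$ joined by an odd path through $D$ form a rich pair. Hence Lemma~\ref{lem:clusters} applies to $D$ and $X$, and gives a set $W_D\subseteq D$. The next piece is
\[P=Y\cup\bigcup_DW_D.\]
The sets $W_D$ are disjoint and pairwise nonadjacent, so $\mu(P)\le q$ by \eqref{eq:q}. Give $G[P]$ an independent conflict-free coloring with $q$ colors that do not occur as labels on $N(C)$. All neighbors of $P$ in earlier pieces lie in $N(C)$, so the condition on labels is preserved.

\medskip\noindent\emph{Restoring the invariant.}
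Components other than $C$ are unaffected. Let $C'$ be a component of $G[C\setminus P]$. It is a component of $G[D\setminus W_D]$ for some $D$, so
\[X_1=N(C')\cap(X\cup W_D)\]
has at most $k$ vertices. For the other neighbors, (I1) and $I\subseteq M$ give
\begin{equation}\label{eq:rest}
N(C')\setminus X_1\subseteq Y\cup(N(C)\setminus X)\subseteq V_M.
\end{equation}
The trace of $C'$ lies in one component of $T-M$. Let $I'$ be the set of its at most two neighbors in $M$. A vertex of $N(C')\setminus X_1$ occurs in a bag of this component and, by \eqref{eq:rest}, in a bag of $M$. It therefore lies in $V_{I'}$. Define
\[X_2=(N(C')\setminus X_1)\cap\bigcup_{x\in I'}A_x,\qquad X'=X_1\cup X_2.\]
Then (I1) holds for $C'$, $X'$ and $I'$, and $|X'|\le k+2a$. At most $k$ labels occur on $X_1$, and by \eqref{eq:rest} at most $q+2q$ occur on $X_2$. This proves (I2).

For (I3), let $L\in\mathcal L$. If $L=L_x$ for some $x\in I$, then $L$ avoids $Y$. By \eqref{eq:rest}, the set $(N(C')\setminus X')\cap L$ is then contained in $(N(C)\setminus X)\cap L$, and (I3) for $C$ applies. Otherwise, $L$ avoids $N(C)\setminus X$ because the members of $\mathcal L$ are disjoint. In that case the set is contained in $Y$, on which at most $q$ labels occur.

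Every piece is nonempty, so the process ends with a partition of $V(G)$.
\end{proof}

An \emph{odd $K_{k+1}$ minor} consists of $k+1$ disjoint trees, each properly colored black and white, with a monochromatic edge between any two of them. An odd subdivision of $K_{k+1}$ yields one: color all branch vertices black, and add the interior of each path to the tree of one of its ends. So the case $m=1$ gives asymptotic conflict-free variants of Haj\'os' Conjecture and the Odd Hadwiger Conjecture.

\begin{corollary}\label{cor:main}
Let $k\ge2$. If $G$ has no odd subdivision of $K_{k+1}$, then $\cf(G)\le k+O(\log^2k)$. In particular, this holds if $G$ has no subdivision of $K_{k+1}$, and it holds if $G$ has no odd $K_{k+1}$ minor.
\end{corollary}

The same bounds hold if all vertices must be colored, since the uncolored vertices can share one new color.

\subsection{Necessary Number of Colors}\label{sec:lower}

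Abel et al.~\cite{abel} construct $K_{k+1}$-minor-free graphs with $\cf=k$, so the leading term in Corollary~\ref{cor:main} is optimal. In Theorem~\ref{thm:main}, the additive term is needed as well.

\begin{theorem}\label{thm:lower}
There are constants $c,m_0>0$ such that, for all $k\ge1$ and $m\ge\max\{k^4,m_0\}$, some graph $G$ without any subdivision of $K_{k+1}^{(m)}$ satisfies $\cf(G)\ge k+c\log^2m$.
\end{theorem}

The proof uses a gadget from \cite{abel}. For graphs $F,J,J'$, obtain $F(J,J')$ from $F$ by adding, for each vertex $v$, two copies of $J$ completely joined to $v$, and for each edge $uv$, two copies of $J'$ completely joined to $u$ and $v$.

\begin{lemma}[Abel et al.~\cite{abel}]\label{lem:gadget}
If $\chi(F)>p$, $\cf(J)\ge p$ and $\cf(J')\ge p-1$, then $\cf(F(J,J'))>p$.
\end{lemma}
\begin{proof}
Consider a conflict-free $p$-coloring. If a vertex $v$ of $F$ were uncolored, both of its copies of $J$ would be colored conflict-freely on their own, and $v$ would see every color at least twice. So all vertices of $F$ are colored, and the ends of some edge $uv$ share a color. This color is not unique for any vertex in the two copies of $J'$ at $uv$. Each copy therefore contains all other $p-1$ colors, and $u$ sees every color at least twice.
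\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \cite{gst}, there are $n$-vertex graphs with $\cf=\Omega(\log^2n)$. Choose a graph $J$ on at most $m/2$ vertices and an integer $r=\Theta(\log^2m)$ with $\cf(J)\ge r$. By \cite{erdos}, there is a triangle-free graph $F$ with $\chi(F)\ge r+k$ and $O((r+k)^3)=O(m^{3/4})$ vertices. For large $m_0$, we have $|V(F)|\le m/2$ and $k\le m/2$.

Let $J_{-1}=J_0=J$ and $J_i=F(J_{i-1},J_{i-2})$ for $1\le i\le k-1$. Lemma~\ref{lem:gadget} gives $\cf(J_i)\ge r+i$. Call a vertex of $J_i$ \emph{basic} if it belongs to one of the copies of $J_{-1}$ or $J_0$ used in the construction. By induction, for $-1\le i\le k-1$:
\begin{enumerate}
\item[(a)] basic vertices of $J_i$ have degree at most $m/2+i$;
\item[(b)] cliques of $J_i$ without basic vertices have size at most $i+1$;
\item[(c)] nonadjacent vertices of $J_i$ are joined by at most $m/2+i$ internally disjoint paths.
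\end{enumerate}
Indeed, all three are clear for $i\le0$. For $i\ge1$, each attached copy of $J_{i-1}$ has one outside neighbor, and each attached copy of $J_{i-2}$ has two. As $F$ is triangle-free, this gives (a), (b), and (c) for two vertices in the same copy. Every path between nonadjacent vertices of $F$ uses a third vertex of $F$. All remaining nonadjacent pairs are separated by at most two vertices.

Let $G=J_{k-1}$. Since $m/2+k-1<m$, properties (a) and (c) force the branch vertices of a subdivision of $K_{k+1}^{(m)}$ to be $k+1$ pairwise adjacent vertices that are not basic. By (b), no such vertices exist.
\end{proof}

\section{Minors: An Exact Criterion for $k$-Colorability}

We return to bounds without an additive term. Recall that $\Phi$ is $K_{1,3}$ with one edge subdivided once. The next proof keeps the induction step of \cite{abel} and uses a stronger base case.

\begin{theorem}\label{thm:exact}
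Let $k\ge1$. If $G$ has neither $K_{k-1}\vee C_4$ nor $K_{k-1}\vee\Phi$ as a minor, then $\cf(G)\le k$.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected. Let $k=1$. A vertex of degree at least three is adjacent to all other vertices, since otherwise $G$ contains $\Phi$; in that case we color only this vertex. If there is no such vertex, $G$ is a triangle or a path. We color one vertex of the triangle, or every third vertex of the path with a suitable offset.

Let $k\ge2$. Start with a set $D$ consisting of one vertex. As long as some vertex has distance exactly three from the set $D$, add one such vertex. In the end, the closed neighborhoods of the vertices of $D$ are disjoint, their union $N[D]$ is connected, and every other vertex has a neighbor in $N[D]$. Contracting $N[D]$ shows that $G-N[D]$ has neither $K_{k-2}\vee C_4$ nor $K_{k-2}\vee\Phi$ as a minor. Color it with $k-1$ colors by induction, give color $k$ to $D$, and leave $N(D)$ uncolored.
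\end{proof}

The graphs $K_{k+2}=K_{k-1}\vee K_3$ and $K_{k+3}^{-3}=K_{k-1}\vee K_{1,3}$ are minors of the two graphs excluded here, with one vertex fewer each. Moreover, $K_{k+2}$ itself satisfies our hypothesis. So Theorem~\ref{thm:exact} strictly extends the criterion of \cite{abel}. On the other hand, $K_{k+2}$ cannot simply be omitted from that criterion.

\begin{theorem}\label{thm:example}
For every $k\ge1$, there is a graph $H_k$ without a $K_{k+3}^{-3}$ minor such that $\cf(H_k)>k$.
\end{theorem}
\begin{proof}
Let $H_1=C_4$, which needs two colors and has no $K_{1,3}$ minor. For $H_2$, start with a triangle $abc$. For each of its edges, add one vertex adjacent to both ends, called its \emph{ear}. Then completely join each of $a,b,c$ to two new copies of $C_4$. One block of $H_2$ is outerplanar, and the others are wheels on five vertices. The graph $K_5^{-3}$ is $2$-connected, contains $K_{2,3}$, and has five vertices of which two have degree four. So it is not a minor of $H_2$.

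Consider a conflict-free $2$-coloring of $H_2$. As in Lemma~\ref{lem:gadget}, the vertices $a,b,c$ are colored. Say $a$ and $b$ have color 1. Then the ear of $ab$ has color 2. Either $c$ has color 2, or it has color 1 and the ear of $ac$ has color 2. In both cases $a$ sees each color at least twice, a contradiction.

For $k\ge3$, let $H_k=K_{k+1}(H_{k-1},H_{k-2})$. Lemma~\ref{lem:gadget} gives $\cf(H_k)>k$. This graph is obtained by gluing copies of $K_{k+1}$, $K_1\vee H_{k-1}$ and $K_2\vee H_{k-2}$ along cliques of size at most two. If the $3$-connected graph $K_{k+3}^{-3}$ were a minor of $H_k$, it would be a minor of one of these three graphs. The first is too small. Deleting any $j\in\{1,2\}$ vertices from $K_{k+3}^{-3}$ leaves a graph containing $K_{k+3-j}^{-3}$, so the other two are ruled out by induction.
\end{proof}

\section{Conclusion}

The main open question is whether the term $O(\log^2k)$ in Corollary~\ref{cor:main} can be replaced by a constant, or even by zero. Our proof only finds subdivisions that can be given many parallel paths at no extra charge. By Theorem~\ref{thm:lower}, no argument with this feature can lower the order of the additive term.

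The implied constant in our bound is large, because it depends on the exponent in Theorem~\ref{thm:gsw}. A proof that avoids the Graph Minor Structure Theorem might give useful bounds for small $k$. It would also be interesting to know whether $(1+o(1))k$ colors suffice when each vertex has its own list of colors.

\end{document}
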